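# Non-Hermitian Skin Effect with Band Topology at Arbitrary Raman Wave Vector

Claude

*Autonomous unpublished manuscript*

**Abstract**

A lossy optical Raman lattice with two spin-orbit couplings (SOCs) is known to combine the non-Hermitian skin effect (NHSE) with topological zero modes when the second SOC has one particular wave vector. We show that this fine tuning is unnecessary. Although chiral symmetry is lost at general wave vectors, two other relations survive and define a $\mathbb Z_2$ invariant. It enforces an exact edge zero mode in every half period of the Raman phase, for every wave vector, in an explicit parameter region whose bound is sharp. For commensurate wave vectors we prove a necessary and sufficient condition for NHSE at all coupling strengths. For arbitrary wave vectors and weak coupling, we obtain the skin depth in closed form and prove that it governs the open-chain eigenstates. The skin direction reverses when the spin-flip and spin-conserving hoppings are equal. For almost every phase, an incommensurate Raman field of any strength produces no Anderson localization.

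## Introduction

Under NHSE, the bulk eigenstates of an open lattice accumulate at its ends. The effect is tied to the winding of the periodic spectrum, and topological invariants must then be computed with non-Bloch waves [1–4]. On-site loss suffices to produce it if the Hermitian part breaks the appropriate symmetries [5,6].

This makes ultracold atoms a natural platform [7]. NHSE has been observed in a momentum lattice [8] and in a two-dimensional Fermi gas [9]. Zhou, Li, Yi and Cui [10] proposed a Raman lattice with two SOCs and loss, in which NHSE coexists with band topology. They found coexistence at two points of the phase plane, $\phi_r=\pi$ with $\phi_0=\pi/2,3\pi/2$, and concluded that the topology is destroyed elsewhere. For $\phi_r\ne0,\pi$ their evidence for NHSE with both SOCs was numerical, and they posed the incommensurate lattice as a future problem. The two-dimensional extension [11] keeps the same special wave vector.

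Existing results on modulated chains do not fill this gap. Lossy Raman lattices have been studied with an incommensurate Zeeman potential [12], which is a different modulation. The exactly solvable spinful models of Ref. [13] have a transfer matrix that reduces to $2\times2$, whereas here it is $4\times4$. The zero modes of Refs. [14,15] rely on chiral symmetry. Lyapunov exponents give a general description of skin modes [16,17], but still have to be determined for the model at hand.

Here we extend the coexistence found in Ref. [10] from one wave vector to all $\phi_r\in(0,2\pi)$. All results are analytical, and the proofs are given in Methods.

## Results

**Model.** The tight-binding model of Ref. [10] contains a hopping $t$, a nearest-neighbor spin flip $\Omega_0e^{i\phi_0}(-1)^j$, an on-site spin flip $\Omega_re^{i\phi_rj}$, and the loss term $i\gamma\sigma_z$. The Raman wave vector $k_r$ sets $\phi_r=2\pi k_r/k_0$, and an optical path length sets $\phi_0$. After $c_{j\downarrow}\to e^{-i\phi_0}(-1)^jc_{j\downarrow}$, the Hamiltonian reads

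$$
(H\psi)_j=T\psi_{j+1}+T^\dagger\psi_{j-1}+(i\gamma\sigma_z+V_j)\psi_j, \tag{1}
$$

$$
T=-t\sigma_z-i\Omega_0\sigma_y,\qquad V_j=\Omega_r(\cos\theta_j\,\sigma_x+\sin\theta_j\,\sigma_y),
$$

with $\theta_j=\phi_0+\alpha j$ and $\alpha=\pi-\phi_r$. We take $t,\Omega_0,\Omega_r,\gamma>0$ and put $\delta=t^2-\Omega_0^2$, so that $T^2=\delta$. The Hamiltonian at $\Omega_r=0$ is

$$
H_0(k)=(i\gamma-2t\cos k)\sigma_z+2\Omega_0\sin k\,\sigma_y .
$$

The matrix $T$ is real and anticommutes with $\sigma_x$. Writing $\mathcal K$ for complex conjugation, we therefore have, for all phases,

$$
JH=HJ,\qquad J=(-1)^j\sigma_x\mathcal K, \tag{2}
$$

$$
\sigma_xH(\phi_0)^T\sigma_x=-H(\phi_0+\pi), \tag{3}
$$

$$
H(\alpha,\phi_0)^T=H(-\alpha,-\phi_0). \tag{4}
$$

**Band topology.** Equation (2) makes $H$ real in a suitable basis. Equation (3) is a particle-hole relation between two members of the family $H(\phi_0)$. Symmetries that involve an ensemble or a half-period shift are known to protect Hermitian $\mathbb Z_2$ phases [18,19]. We adapt that idea to a system with NHSE.

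Let $H_\mu=e^{-\mu j}He^{\mu j}$. We call the family *gapped* if there is a continuous real function $\mu(\phi_0)=-\mu(\phi_0+\pi)$ such that $H_\mu$ is invertible on $\ell^2(\mathbb Z)$ and its restriction $H_+$ to $j\ge1$ has Fredholm index zero. In a periodic lattice this is the non-Bloch gap condition at $E=0$.

**Theorem 1.**

*(a) A gapped family has an invariant $\nu\in\{0,1\}$, determined by the decaying bulk solutions at $E=0$. It is unchanged by norm-continuous deformations that preserve the gap and Eqs. (2) and (3). If $\nu=1$, every closed interval of $\phi_0$ of length $\pi$ contains a value at which $H_+$ has an exact zero mode.*

*(b) Let $\gamma<2\Omega_0$ and*

$$
\Omega_r<s\equiv\min_k\sqrt{4t^2\cos^2k+(2\Omega_0\sin k-\gamma)^2}. \tag{5}
$$

*Then, for every $\phi_r$, the bulk spectrum avoids the imaginary axis, the family is gapped with $\mu=0$, and $\nu=1$. The zero modes are exponentially localized at the edge.*

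*(c) As a bound valid for all $\phi_r$, Eq. (5) is sharp: the gap closes at $\Omega_r=s$ when $\phi_r=\phi_0=0$.*

For $\Omega_0\le t$, Eq. (5) is simply

$$
\gamma+\Omega_r<2\Omega_0 .
$$

The proof of (b) uses no property of $V_j$ beyond its norm and Eqs. (2) and (3). It therefore holds for any on-site Raman field of amplitude at most $\Omega_r<s$, including one with random amplitudes and phases, when its overall phase is scanned.

At weak coupling the edge level is real and equals

$$
E_{\rm edge}=\Omega_r\frac{{\rm Re}\,[e^{i\phi_0}F(e^{-i\phi_r})]}{F(-1)}+O(\Omega_r^3),\qquad
F(x)=\frac{x(1+y_1y_2x)}{(1-y_1y_2x)(1-y_1^2x)(1-y_2^2x)}, \tag{6}
$$

where $y_{1,2}$ solve $(t+\Omega_0)y^2-\gamma y-(t-\Omega_0)=0$. To leading order, the zero mode lies at

$$
\phi_0=\frac\pi2-\arg F(e^{-i\phi_r})\pmod\pi .
$$

The two points of Ref. [10] are the values of this function at $\phi_r=\pi$. Holding $\phi_0$ fixed while changing $\phi_r$ moves the edge level off zero, as seen there, but retuning $\phi_0$ brings it back.

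**NHSE.** We distinguish three cases.

**Case-I: commensurate $\phi_r$, any coupling.**

Let $e^{i\alpha}$ have finite order $q\ge3$. This covers every rational $\phi_r/\pi$ other than $\phi_r=0,\pi$, which were treated in Ref. [10]. For $\delta\neq0$, each energy has four Floquet roots $\beta$, defined by $\psi_{j+q}=\beta\psi_j$ and ordered by modulus. The spectral winding is the number of roots inside the unit circle minus two [3,4]. The open-chain continuum is given by $|\beta_2|=|\beta_3|$ [1,2].

**Theorem 2.** *Let $\Omega_0\ne t$ and $q\ge3$. Exclude a finite set of energies and, if $q$ is even, the imaginary axis. At every remaining energy, at most one root lies on the unit circle.*

Every remaining open-chain bulk energy thus has $|\beta_2|=|\beta_3|\ne1$ and belongs to a skin mode. The winding also jumps across every remaining point of the Bloch spectrum. Hence NHSE always occurs for odd $q$. For even $q$ it occurs if and only if the Bloch spectrum is not purely imaginary.

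In the region (5), the imaginary axis contains no Bloch spectrum. **For $\Omega_0\neq t$, NHSE and $\nu=1$ therefore coexist throughout that region for every such $\phi_r$.** The values $(\Omega_0,\Omega_r,\gamma)=(0.5,0.3,0.2)t$ used in Ref. [10] lie inside it.

**Case-II: arbitrary $\phi_r$, weak coupling.**

Put $w=z+z^{-1}$ for a wave $\psi_j\propto z^j$. Then

$$
D(z)\equiv\det[E-H_0(z)]=E^2+\gamma^2-4\Omega_0^2+2i\gamma tw-\delta w^2=-\delta(w-w_1)(w-w_2).
$$

On the bands of $H_0$ we label the roots by $w_1=2\cos k$ and $w_2=2i\gamma t/\delta-w_1$. Define

$$
\chi(E)=\frac{2i\,\Omega_r^2\,tE\sin\alpha}{\delta^2(w_2-w_1)Q},\qquad
Q=w_1^2+w_2^2-2w_1w_2\cos\alpha-4\sin^2\alpha . \tag{7}
$$

**Theorem 3.** *Fix $\Omega_0\ne t$, $0<\gamma<2\Omega_0$ and $p<1$. There are $\Omega_*,c_*>0$, independent of both phases, with the following property. For $0<\Omega_r<\Omega_*$ and $\phi_r\neq0,\pi$, there is a function*

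$$
\kappa(E)={\rm Re}\,\chi(E)+O(\Omega_r^3|\sin\phi_r|), \tag{8}
$$

*defined near the bands and with remainder uniform in both phases, such that:*

*(a) For each $\eta>0$ there is a constant $B$, independent of the chain length $L$, such that all but $B$ eigenvalues of the open chain have eigenvectors obeying*

$$
B^{-1}e^{(\kappa-\eta)j}\le\frac{|\Psi_j|}{|\Psi_1|}\le Be^{(\kappa+\eta)j},\qquad \Psi_j=(\psi_j,\psi_{j-1}).
$$

*(b) For large $L$, at least a fraction $p$ of the eigenvalues have $|\kappa|\ge c_*\Omega_r^2|\sin\phi_r|$.*

No Diophantine condition on $\phi_r$ is needed. At $k=\pi/2$, where $E=\pm\sqrt{4\Omega_0^2-\gamma^2}$, Eq. (7) becomes

$$
\chi=-\frac{\Omega_r^2\,(t^2-\Omega_0^2)\,E\sin\phi_r}{4\gamma\,(\gamma^2t^2+\delta^2\sin^2\phi_r)} . \tag{9}
$$

The two bands accumulate at opposite ends, so the effect is bipolar in the sense of Ref. [20]. Both directions reverse between $\Omega_0<t$ and $\Omega_0>t$. Theorems 1 and 3, together with the case $\phi_r=\pi$ of Ref. [10], give coexistence for **every** $\phi_r\in(0,2\pi)$.

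In chains with a quasiperiodic potential, strong modulation usually removes NHSE by localizing the states. That mechanism is unavailable here.

**Proposition 4.** *Let $\phi_r/\pi$ be irrational, and suppose that $-e^{2i\phi_0}$ is not an integer power of $e^{i\alpha}$. At any coupling and loss, no energy has both a right and a left eigenvector in $\ell^2(\mathbb Z)$.*

**Case-III: $\Omega_0=t$.**

In the eigenbasis of $\sigma_x$, as in Ref. [5], Eq. (1) becomes a single chain. Its intercell bonds are $-2t$ in both directions, and its intracell bonds are $i(\gamma\pm\Omega_r\sin\theta_j)$. Suppose that no bond vanishes. The imaginary gauge transformation that symmetrizes the chain accumulates the factor

$$
\prod_j\left(\frac{\gamma-\Omega_r\sin\theta_j}{\gamma+\Omega_r\sin\theta_j}\right)^{1/2}.
$$

For even $q$, both $\theta_j$ and $\theta_j+\pi$ occur in each period, so this factor has modulus one over a period and NHSE is absent. The hypothesis $\Omega_0\ne t$ in Theorem 2 is therefore necessary. This exception does not appear in Table I of Ref. [10].

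| | Ref. [10] | This work |
|---|---|---|
| Topological zero modes | $\phi_r=\pi$ only | every $\phi_r$, for $\gamma<2\Omega_0$ and $\Omega_r<s$ |
| NHSE, commensurate $\phi_r\neq0,\pi$ | numerical | exact criterion at all couplings, for $\Omega_0\ne t$ |
| Incommensurate $\phi_r$ | left for future study | skin profile at weak coupling; no localization for almost every $\phi_0$ |
| Coexistence | $\phi_r=\pi$ only | every $\phi_r\in(0,2\pi)$ |

*Table I. Conditions for band topology and NHSE when both SOCs are present.*

## Discussion

The lattice of Ref. [10] supports NHSE with band topology without locking the second Raman wave vector to the lattice. No further laser is required. Scanning $\phi_0$ should reveal the edge level passing through zero, and scanning $\Omega_0/t$ should reveal the reversal in Eq. (9).

The invariant $\nu$ belongs to the family $H(\phi_0)$. It does not pin the edge level at every $\phi_0$, and the two ends of a chain generally cross zero at different phases. Our results concern the noninteracting nearest-neighbor model at zero two-photon detuning, since a detuning breaks Eq. (2). For incommensurate $\phi_r$, NHSE is proved only below a threshold $\Omega_*$ that we have not evaluated. Whether it fills the whole region (5) in that case remains open.

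## Methods

### The $\mathbb Z_2$ invariant

Consider the map $(h,\psi)\mapsto H_+\psi-h|1\rangle$ on $\mathbb C^2\oplus\ell^2$, which has index 2. A vector $\varphi$ annihilating its range satisfies $H_+^T\varphi=0$ and $\varphi_1=0$. Extended by zero, it is a null vector of the invertible bulk operator $H_\mu^T$, so $\varphi=0$.

The map is thus onto, and its kernel is two-dimensional and varies continuously. The same extension argument shows that a kernel element is determined by $(h,\psi_1)$. These pairs form a plane $\mathcal D(\phi_0)\subset\mathbb C^4$.

By Eq. (2), $\mathcal D$ is spanned by pairs of $J$-invariant spinors. On site 1 such spinors have the form $(u,-u^*)$. They make up a real plane on which $v\cdot v'=-\frac12v^T\sigma_xv'$ is the Euclidean product. We may therefore regard $\mathcal D$ as a plane in $\mathbb R^4$.

Take kernel elements $(h,\psi)$ at $\phi_0$ and $(h',\psi')$ at $\phi_0+\pi$. Evaluating $\psi'^T\sigma_xH_+\psi$ with Eq. (3) gives

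$$
h\cdot\psi_1'+\psi_1\cdot h'=0. \tag{10}
$$

Choose an orthonormal frame $\binom XY$ of $\mathcal D(\phi_0)$, continuous for $\phi_0\in\mathbb R$, where the $2\times2$ blocks $X$ and $Y$ hold $h$ and $\psi_1$. Let primes denote the frame at $\phi_0+\pi$. By Eq. (10), the matrix

$$
O=\begin{pmatrix}X&Y'\\Y&X'\end{pmatrix}
$$

is orthogonal. We define $(-1)^\nu=\det O$. This sign is continuous, hence constant in $\phi_0$ and under deformations. Reversing the frame's orientation affects both column blocks, so the sign is also independent of the frame.

Jacobi's identity for complementary minors of an orthogonal matrix gives

$$
\det X(\phi_0)=(-1)^\nu\det X(\phi_0+\pi).
$$

A zero mode exists exactly when $\det X=0$. For $\nu=1$, the intermediate value theorem proves Theorem 1(a).

### The topological region

For real $\epsilon$, the smallest squared singular value of $H_0(k)-i\epsilon$ is

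$$
4t^2\cos^2k+\Big(\sqrt{4\Omega_0^2\sin^2k+\epsilon^2}-\gamma\Big)^2 .
$$

If $2\Omega_0|\sin k|\ge\gamma$, this is at least its value at $\epsilon=0$, and hence at least $s^2$. Otherwise the first term alone exceeds its value at $2\Omega_0\sin k=\gamma$, which is again at least $s^2$.

Since $\|V\|=\Omega_r<s$, the operator $H-i\epsilon$ stays invertible as $\Omega_r$ is turned off. At $\Omega_r=0$ we have $H_+^T=H_+$, so the index is zero throughout. It remains to compute $\nu$ at $\Omega_r=0$.

There the zero-energy equation separates in the eigenbasis $|\pm\rangle$ of $\sigma_x$. For $\psi_j=u_j|+\rangle$ it reads

$$
(t+\Omega_0)u_{j+1}+(t-\Omega_0)u_{j-1}=i\gamma u_j .
$$

Its characteristic roots are $iy_{1,2}$, and both lie inside the unit circle when $\gamma<2\Omega_0$. The roots in the $|-\rangle$ sector are their reciprocals. There is thus exactly one zero mode,

$$
u_j=i^j\,\frac{y_1^j-y_2^j}{y_1-y_2},
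$$

understood as a limit if $y_1=y_2$.

Now $X'=X$ has rank one and $Y'=Y$. Choose the frame columns as $(0;e)$ and $(v;e')$, with $v\neq0$ and $e'\perp e$. Equation (10) gives $v\perp e$ and $v\perp e'$, so $e'=0$. Hence

$$
\det O=\det(X+Y)\det(X-Y)=-1 .
$$

Any zero mode in the region (5), extended by zero, is the bulk resolvent applied to a source on site 0. It therefore decays exponentially, which proves (b).

For (c), take $\phi_r=\phi_0=0$, so that $V_j=(-1)^j\Omega_r\sigma_x$. Since $\sigma_xH_0(k+\pi)\sigma_x=H_0(k)^\dagger$, the Bloch matrix is unitarily equivalent to

$$
\begin{pmatrix}H_0(k)&\Omega_r\\\Omega_r&H_0(k)^\dagger\end{pmatrix}.
$$

This is singular when $\Omega_r$ is a singular value of $H_0(k)$, in particular at $\Omega_r=s$. Moreover $H^T=H$, so a gap at $\mu$ would imply a gap at $-\mu$ with the same number of enclosed roots. The root on the unit circle rules this out.

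To obtain Eq. (6), sum geometric series to find $\sum_ju_j^2e^{i\alpha j}=F(e^{-i\phi_r})$ and $\sum_ju_j^2=F(-1)\ne0$. The zero eigenvalue is therefore simple and isolated, with left eigenvector $u^T\langle+|$. First-order perturbation theory gives Eq. (6). The level is real by Eq. (2) and odd in $\Omega_r$ by Eq. (3).

### Second-order shift of the roots

Let $q\ge3$, let $E$ be generic, and put $a(z)=i\gamma-tw$. The field $V$ takes spin up at $z$ to spin down at $ze^{i\alpha}$, and spin down at $z$ to spin up at $ze^{-i\alpha}$. The diagonal entries of $(E-H_0)^{-1}$ are $(E\pm a)/D$. Eliminating the other momenta gives $D(z)=\Omega_r^2R(z)+O(\Omega_r^3)$, with

$$
R(z)=\frac{(E+a)(E-a_+)}{D_+}+\frac{(E-a)(E+a_-)}{D_-},
$$

where the subscripts $\pm$ denote evaluation at $ze^{\pm i\alpha}$.

A root therefore moves by $\Delta\ln z=\Omega_r^2R(z)/[zD'(z)]$. For the pair $z^{\pm1}$ with $w=w_1$, we have $zD'(z)=\delta(z-z^{-1})(w_2-w_1)$ and

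$$
R(z)-R(z^{-1})=2E\left[\frac{a-a_+}{D_+}-\frac{a-a_-}{D_-}\right]=\frac{2Et}{\delta}\,\frac{w_+-w_-}{(w_+-w_2)(w_--w_2)} .
$$

Here $w_+-w_-=2i(z-z^{-1})\sin\alpha$, and the product in the last denominator equals $Q$. The two Floquet roots $\beta,\beta'$ that continue $z^{\pm q}$ thus satisfy

$$
\ln(\beta\beta')=2q\chi(E)+O(\Omega_r^3). \tag{11}
$$

### Commensurate lattices

The transfer matrix of Eq. (1) has determinant one. The Floquet roots are the zeros of

$$
P(E,\beta)=\beta^2+\beta^{-2}+c_+(E)\beta+c_-(E)\beta^{-1}+c_0(E).
$$

Let $\sharp$ denote the replacement $\gamma\to-\gamma$, and put $\xi=E/\sqrt\delta$ and $b=i\gamma t/\delta\ne0$. Equation (3) gives $c_+(-E,\phi_0+\pi)=c_-(E,\phi_0)$. For even $q$, shifting $\phi_0$ by $\pi$ is a lattice translation. Using also conjugation by $(-1)^j$, we obtain

$$
P(-E,\beta)=P(E,1/\beta)=P^\sharp(E,\beta)\qquad(q\text{ even}). \tag{12}
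$$

**1. Roots at large $E$.** Write $U_j=i\gamma\sigma_z+V_j$. The growing solutions obey $\psi_{j+1}=G_j\psi_j$, where the periodic solution of $TG_j=E-U_j-T^\dagger G_{j-1}^{-1}$ is a convergent series in $1/E$. Thus

$$
G_q\cdots G_1=E^qT^{-q}\Big[1-\frac1E\sum_jT^{j-1}U_jT^{1-j}+O(E^{-2})\Big].
$$

In the eigenbasis of $T$, with eigenvalues $\rho\sqrt\delta$ and $\rho=\pm$, the diagonal entries of $\sigma_z$ are $-\rho t/\sqrt\delta$. For odd $q$, the matrix $T^{-q}$ is nondegenerate and $\sum_jV_j=0$. For even $q$, the $V_j$ sum to zero on each sublattice and the off-diagonal entries of $\sigma_z$ cancel, so the $1/E$ term is diagonal and nondegenerate.

In both cases the large roots $\beta_\rho$ are Laurent series in $1/E$. By Eq. (4), the same holds for the inverses $\tilde\beta_\rho$ of the small roots, and

$$
\beta_\rho,\ \tilde\beta_\rho=(\rho\xi+b)^q\,[1+O(\xi^{-2})]. \tag{13}
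$$

We call $\{\beta_\rho,1/\tilde\beta_\rho\}$ the family $\rho$. For even $q$, Eq. (12) gives

$$
\beta^\sharp_\rho(E)=\beta_\rho(-E)=\tilde\beta_{-\rho}(E), \tag{14}
$$

and the same relation with $\beta$ and $\tilde\beta$ exchanged.

**2. Left-right asymmetry.** Let $\Delta=c_+-c_-$ and $m_\rho=\beta_\rho+\beta_\rho^{-1}+\tilde\beta_\rho+\tilde\beta_\rho^{-1}$. Subtracting $P(E,1/\tilde\beta_\rho)=0$ from $P(E,\beta_\rho)=0$ and using Vieta's formulas gives the exact relation

$$
2\,\frac{\beta_\rho-\tilde\beta_\rho}{\beta_\rho+\tilde\beta_\rho}=-\frac{\Delta}{N_\rho},\qquad N_\rho=\frac{m_\rho-m_{-\rho}}2 . \tag{15}
$$

Let $n$ be the largest odd integer not exceeding $q$. By Eq. (13),

$$
N_\rho=\rho N\xi^n[1+O(\xi^{-2})],
$$

with $N=2$ for odd $q$ and $N=2qb$ for even $q$. In the even case, the term of order $\xi^{q-2}$ is absent because Eq. (14) makes $N_\rho$ odd in $E$.

The coefficients $c_\pm$ are minus the traces of a product of $q$ transfer matrices and of its inverse. They have total degree at most $q$ in $E$, $\gamma$ and $\Omega_re^{\pm i\phi_0}$. They are invariant under $\phi_0\to\phi_0+\alpha$, and $\Delta=0$ at $\Omega_r=0$. Therefore

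$$
\Delta=\sum_{l\ge1}\Omega_r^{2l}\Delta_l(E)+\Omega_r^q\,d(\phi_0),
$$

where $d$ is a combination of $e^{\pm iq\phi_0}$, independent of $E$ and $\gamma$. By Eq. (3), each $\Delta_l$ is odd in $E$, so its degree is at most $n-2l$, and $d=0$ for even $q$.

The leading coefficient of $\Delta_1$ is fixed by Eq. (11). For the family $\rho$ we have $w_{1,2}=b\pm\rho\xi+O(\xi^{-1})$, so that $2q\chi\sim\rho C\xi^{-2}$ with

$$
C=-iq\,\Omega_r^2\,t\,\delta^{-3/2}\tan(\alpha/2)\ne0 .
$$

Substituting into Eq. (15), we obtain for **every** $\Omega_r>0$

$$
\ln(\beta_\rho/\tilde\beta_\rho)=\rho C\xi^{-2}+\rho C'\xi^{-3}+O(\xi^{-4}). \tag{16}
$$

Both $C$ and $C'$ are independent of $\gamma$, and $C'=0$ unless $q=3$.

**3. Comparison with the adjoint.** By Eqs. (13), only finitely many energies have a multiple root. Suppose that Theorem 2 fails. Then infinitely many energies, off the imaginary axis if $q$ is even, have two distinct roots $\beta,\beta'$ on the unit circle. Since $H^\dagger=H^\sharp$, these are also roots of $P^\sharp$ at $S=E^*$.

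Consider all complex solutions of

$$
P(E,\beta)=P(E,\beta')=P^\sharp(S,\beta)=P^\sharp(S,\beta')=0,\qquad\beta\ne\beta',
$$

with the extra condition $S\ne-E$ when $q$ is even. By Chevalley's theorem, their $E$-values form a finite or cofinite set. The set is infinite, so there are solutions with $E\to\infty$, and then also $S\to\infty$.

Let $\rho$ and $\rho^\sharp$ be the families of $\beta$ for $P$ and $P^\sharp$. Put

$$
\zeta=S/\sqrt\delta,\qquad x=\rho\xi+b,\qquad x^\sharp=\rho^\sharp\zeta-b .
$$

Equation (13) gives $x^\sharp=\omega x+O(x^{-1})$ with $\omega^q=1$. Let a hat denote a root or its inverse, whichever is large. The ratio $\hat\beta'/\hat\beta$ equals $1+O(x^{-2})$ within one family, and $(-1)^q[1-2qb/x+O(x^{-2})]$ across families. The two roots therefore share a family for $P$ exactly when they do so for $P^\sharp$.

If the families differ, comparison gives $-b/x=b/x^\sharp+O(x^{-2})$, so $\omega=-1$. If they agree, Eq. (16) gives

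$$
\frac{\rho C}{x^2}\Big(1+\frac{2b}x\Big)+\frac{C'}{x^3}
=\frac{\rho^\sharp C}{\omega^2x^2}\Big(1-\frac{2b}{\omega x}\Big)+\frac{C'}{\omega^3x^3}+O(x^{-4}).
$$

The $C'$ terms cancel, because $\omega^3=1$ whenever $C'\ne0$. Hence $\omega=-1$ again, and $\rho^\sharp=\rho$. For odd $q$, this contradicts $\omega^q=1$.

For even $q$, we are left with $\zeta=-\rho\rho^\sharp\xi+O(\xi^{-1})$, and there are two possibilities.

If $\rho^\sharp=\rho$, Eq. (14) says that $\beta_\rho$ or $\tilde\beta_\rho$ takes the same value at the nearby energies $E$ and $-S$. Its logarithmic derivative is asymptotic to $q/E$, so $S=-E$. This was excluded.

If $\rho^\sharp=-\rho$, the two roots lie in different families and $\zeta=\xi+O(\xi^{-1})$. Equation (14) then gives $\beta_\rho(E)=\tilde\beta_\rho(S)$ or $\tilde\beta_\rho(E)=\beta_\rho(S)$ for *each* sign $\rho$. By Eqs. (13) and (16),

$$
q(\zeta-\xi)=\pm\frac C\xi\Big[1+\frac{\rho b}\xi+O(\xi^{-2})\Big].
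$$

This cannot hold for both signs of $\rho$, because $b\ne0$. Theorem 2 follows.

Finally, a lone simple root on the unit circle is a nonconstant holomorphic function of $E$. It moves both inside and outside the circle at nearby energies, so the winding jumps. The Bloch bands are continuous and never flat, so a spectrum that is not purely imaginary has infinitely many non-imaginary points. A purely imaginary spectrum encloses no area and has no winding.

### Weak coupling at arbitrary $\phi_r$

For $0<\gamma<2\Omega_0$, the bands of $H_0$ are two disjoint simple arcs. On them $w_2$ is not real. Write $w_i=z_i+z_i^{-1}$ with $|z_2|>1$. Choose a simply connected neighborhood of each arc on which $|\ln|z_1||<c$ and $\ln|z_2|>4c$, for some $c<1/10$.

**1. Splitting and the exponent $\kappa$.** The transfer matrix depends on the site only through $x_\pm=\Omega_re^{\pm i\theta_j}$, and one lattice step multiplies $x_\pm$ by $e^{\pm i\alpha}$. The standard graph transform is a contraction on bounded holomorphic functions in a bidisc $|x_\pm|<r$, with $r$ independent of $\alpha$ and $E$.

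It yields an invariant splitting in which the transfer matrix is ${\rm diag}(m_s,M,m_u)$. Here $|m_s|<e^{-3c}$ and $|m_u|>e^{3c}$. The $j$-step products of the $2\times2$ block $M$, and their inverses, are $O(e^{2cj})$. Differentiating the fixed-point equation shows that, after reducing $r$, these data are uniformly Lipschitz in $\alpha$. Since the outer directions are strictly separated from the central ones, no small divisors appear.

Define $\kappa$ as the site average of $\frac12\ln|\det M|$, and expand

$$
\tfrac12\ln\det M=\sum_{l,l'}g_{ll'}\,x_+^lx_-^{l'} .
$$

The average keeps only terms with $e^{i(l-l')\alpha}=1$. Equation (11) gives $g_{11}\Omega_r^2=\chi$ for a dense set of $\alpha$ and $E$, and hence for all of them by continuity.

At $\alpha=0,\pi$, Eq. (4) makes $\kappa$ odd in $\phi_0$, so every ${\rm Re}\,g_{ll}$ vanishes there. The Lipschitz bound then gives ${\rm Re}\,g_{ll}=O(r^{-2l}|\sin\alpha|)$. Terms with $l\ne l'$ survive only for finite $q\ge3$ and contribute $O(q(\Omega_r/r)^q)$. Since $|\sin\alpha|\ge2/q$, this is $O(\Omega_r^3|\sin\alpha|)$, which proves Eq. (8).

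**2. No competing localization length.** Let $\lambda(E)\ge0$ be the Lyapunov exponent of $\hat M=M/\sqrt{\det M}$. Let $\Sigma$ be the set of energies at which $\hat M$ is not uniformly hyperbolic. By stability of hyperbolicity, $\Sigma$ is compact and lies in any prescribed neighborhood of the arcs once $\Omega_r$ is small, uniformly in the phases.

We claim that $\lambda=0$ on $\Sigma$. For periodic chains this is Floquet theory. For irrational $\alpha/\pi$ we use two theorems of Avila on analytic ${\rm SL}(2,\mathbb C)$ cocycles [22]:

- Under $\theta\to\theta+i\tau$, the Lyapunov exponent is convex and piecewise linear in $\tau$, with integer slopes.
- If it is positive at $\tau=0$ and affine near $\tau=0$, the cocycle is uniformly hyperbolic.

Step 1 bounds the exponent between $0$ and $1/4$ for $|\tau|\le1$. Its slope therefore vanishes for $|\tau|<1/2$, and the claim follows.

**3. Counting eigenvalues.** The complement of $\Sigma$ is connected. Indeed, on a bounded component $\lambda$ would be positive and harmonic, and would tend to zero at the boundary by upper semicontinuity. This violates the maximum principle.

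Off $\Sigma$, the transfer matrix has a uniformly separated fast plane and slow plane. The open-chain determinant is proportional to a matrix element of the second exterior power of the transfer product. Up to a nonvanishing holomorphic factor, it therefore equals

$$
f(E,\theta_1)\,f'(E,\theta_{L+1})+o(1),
$$

locally uniformly in $E$. Here $f$ vanishes when a slow solution obeys the left boundary condition, and $f'$ vanishes when a fast solution obeys the right one.

For $|E|>\|H\|$, either event would give a half-chain eigenvalue exceeding the norm. By connectedness, neither function vanishes identically near any point, at any phase. Hurwitz's theorem and compactness of the phases now bound the number of eigenvalues outside any neighborhood of $\Sigma$, uniformly in $L$.

**4. Eigenvector profiles.** For a continuous cocycle over a uniquely ergodic map, the asymptotic growth rate is bounded by the Lyapunov exponent uniformly in the phase [23]. By step 2 and compactness, $\Sigma$ has a neighborhood on which $j$-step products of $\hat M$, and hence their inverses, are $O(e^{\eta j/2})$. The averages defining $\kappa$ also converge uniformly. The central component $\Psi^c_j$ of any solution therefore obeys the bounds in Theorem 3(a).

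The two outer directions are close to those of $H_0$, so neither satisfies a boundary condition by itself. The boundary conditions consequently give

$$
|\Psi_1^s|\le{\rm const}\,(|\Psi_1^c|+|\Psi_1^u|),\qquad
|\Psi_{L+1}^u|\le{\rm const}\,(|\Psi_{L+1}^c|+|\Psi_{L+1}^s|).
$$

For large $L$, the rates in step 1 then imply $|\Psi_j^s|+|\Psi_j^u|\le{\rm const}\,|\Psi_j^c|$ at every site. Together with step 3, this proves (a).

**5. Fraction of skin modes.** Let $L\to\infty$ and then $\Omega_r\to0$, along any sequence of phases. Every limiting eigenvalue distribution is supported on the two arcs. Its moments, the limits of $(2L)^{-1}{\rm tr}\,H^l$, are those of $H_0$. Polynomials are dense in the continuous functions on these arcs by Lavrentiev's theorem, so the distribution is uniform in $k$.

On the arcs, ${\rm Re}\,\chi/(\Omega_r^2\sin\alpha)$ is real-analytic in $k$ and continuous in $\alpha$. By Eq. (9), it is nonzero at $k=\pi/2$ for every $\alpha$. By compactness in $\alpha$, the measure of the set where it is small tends to zero uniformly. Equation (8) now proves (b).

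### Absence of localized states

We adapt the hopping-zero and Wronskian argument of Ref. [21]; see also Ref. [13]. Let $(u,v)(k)$ be the Fourier transform of a right eigenvector. With $a=i\gamma-2t\cos k$, $d=2\Omega_0\sin k$ and $\omega=\Omega_re^{-i\phi_0}$, it obeys

$$
(E-a)u+idv=\omega\,v(k+\alpha),\qquad (E+a)v-idu=\omega^*u(k-\alpha).
$$

If $(\tilde u,\tilde v)$ is the transform of a left eigenvector, Eq. (4) shows that $(u',v')(k)=(\tilde u(-k),-\tilde v(-k))$ obeys the same equations with $\omega\to-\omega^*$. Combining the two systems, we find that $W=id\,(uv'-u'v)$ satisfies

$$
W(k)=-\omega\,v(k+\alpha)u'(k)-\omega^*v'(k+\alpha)u(k)=W(k+\alpha).
$$

Thus $W$ is constant almost everywhere. Since $W/\sin k$ is integrable, $W=0$.

If $u(k)=v(k+\alpha)=0$, the second equation forces $u(k+\alpha)=0$ for almost every such $k$. The zero set of $(u,v)$ is therefore invariant under the rotation, and has measure zero. Hence $(u',v')=g\,(u,v)$ for a measurable function $g$.

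Substitution shows that $\omega g(k)+\omega^*g(k+\alpha)$ vanishes when multiplied by either $u(k)$ or $v(k+\alpha)$. These two vanish together only on a null set, so

$$
g(k+\alpha)=-e^{-2i\phi_0}g(k).
$$

By ergodicity, $|g|$ is a nonzero constant. Any nonzero Fourier coefficient of $g$ then makes $-e^{-2i\phi_0}$ an integer power of $e^{i\alpha}$. This contradicts the hypothesis of Proposition 4.
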